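\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\<{\langle}
\def\>{\rangle}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\W{\overline W}
\def\id{{\mathrm{id}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\colim}{colim}

\newcommand*{\head}[1]{\subsubsection*{\mathversion{bold}#1}}
\newcommand*{\subhead}[1]{\par\addvspace\medskipamount
 \noindent{\mathversion{bold}\bfseries\itshape #1\/}}
\newenvironment*{claim}[1][]
 {\begin{trivlist}\item[\hskip\labelsep{\bf #1}]\it}{\end{trivlist}}
\newenvironment*{demo}[1][Proof.]
 {\begin{trivlist}\item[\hskip\labelsep{\it #1}]}{\qed\end{trivlist}}

\begin{document}

\title{\large\bf Straight homotopy invariants of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $X$ be a compact CW-complex and $Y$ be a connected one. We call an invariant $f\colon[X,Y]\to M$ $r$-straight if $f([a])$ depends additively on the homomorphism of free abelian groups induced by the Cartesian power $a^r\colon X^r\to Y^r$. Podkorytov proved that $1$-straight invariants come from homology. We classify $r$-straight invariants for every $r$ and every abelian group $M$. They are exactly the gauge-invariant polynomials of degree at most $r$ in a twisting function with values in the loop group of $Y$. For compact $Y$, it follows that the universal invariant of order $r$ takes values in a finitely generated group. We also prove that, for each $r\ge2$, no algorithm decides whether two maps are distinguished by these invariants.
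\end{abstract}

\head{\S~1. Introduction}

We classify the homotopy invariants of finite degree of maps from a compact CW-complex to a connected one. These invariants, studied by Podkorytov in a series of papers, are to maps what Vassiliev invariants are to knots. In degree 1 they reduce to homology \cite{St}. Our theorem covers all degrees and all coefficient groups, with no restriction on dimensions or fundamental groups.

\subhead{$r$-straight invariants.}
Spaces, simplicial sets, their maps and homotopies are based. To treat free homotopy, add a disjoint basepoint to the source. We regard a set $S$ as the basis of the free abelian group $\<S\>$, and write $\<a\>$ for the linear extension of a function $a$. As in \cite{St}, $L(S,S')$ is the group generated by those homomorphisms $\<S\>\to\<S'\>$ that send $S$ to $S'\cup\{0\}$.

Take $r\ge1$, an abelian group $M$, and a subset $E\subseteq[X,Y]$ (the main case is $E=[X,Y]$). An invariant $f\colon E\to M$ is {\it $r$-straight\/} if some homomorphism $F\colon L(X^r,Y^r)\to M$ satisfies
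$$
f([a])=F(\<a^r\>)\qquad\text{whenever }[a]\in E.
$$
It has {\it order\/} at most $r$ \cite{Stable,Sim} if such an $F$ exists on the subgroup generated by these $\<a^r\>$. For divisible $M$ the two conditions coincide, and for $E=[X,Y]$ they then define the degree of \cite{Deg}. Both are unaffected when $X$ and $Y$ are replaced by homotopy equivalent spaces, because composition with maps induces homomorphisms of the groups $L$.

Let $Q_r(E)$ be the quotient of $\<E\>$ by all sums $\sum k_i[a_i]$ with $[a_i]\in E$ and $\sum k_i\<a_i^r\>=0$. Thus $E\to Q_r(E)$ is the universal invariant of order at most $r$. Put $Q_r(X,Y)=Q_r([X,Y])$. For $r=0$, this definition gives $Q_0(X,Y)=\Z$.

\subhead{Polynomials in a twisting function.}
Let $U$ be a finite simplicial set and $G$ be a free simplicial group. Put
$$
X=|U|,\qquad Y=|\W G|.
$$
Up to homotopy equivalence, $X$ is an arbitrary compact CW-complex and $Y$ is an arbitrary connected one: take for $G$ the Kan loop group of a reduced simplicial model of $Y$. Consider the group
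$$
\Pi=\prod_u G_{\dim u-1},
$$
where $u$ runs over the non-degenerate simplices of $U$ of positive dimension. It is a finite product of free groups. The twisting functions on $U$ with values in $G$ form a subset $T\subseteq\Pi$. The gauge group $\Gamma$ acts on $\Pi$ by two-sided translations, and $T/\Gamma=[X,Y]$ (see \S~2). Let $[\tau]$ be the class of $\tau\in T$, and put $T_E=\{\tau:[\tau]\in E\}$.

Let $I$ be the augmentation ideal of the group ring $\<\Pi\>$, and put $N_r=\<\Pi\>/I^{r+1}$. A function $P\colon\Pi\to M$ is a {\it polynomial of degree at most $r$\/} if its linear extension factors through $N_r$ \cite{Passi}. This is polynomiality in the Magnus coefficients of the coordinates, where the coefficient of a word of length $k$ has weight $k$.

\subhead{The main results.}

\begin{claim}[1.1. Theorem.]
An invariant $f\colon E\to M$ is $r$-straight if and only if there is a polynomial $P\colon\Pi\to M$ of degree at most $r$ such that $f([\tau])=P(\tau)$ for all $\tau\in T_E$.
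\end{claim}

Sufficiency is proved in \S~5 and necessity in \S~10.

Let $N_r(E)\subseteq N_r$ be the $\Gamma$-submodule spanned by $T_E$, and let $J\subseteq\<\Gamma\>$ be the augmentation ideal. By the theorem,
$$
h_r\colon[X,Y]\to N_r/JN_r([X,Y]),\qquad[\tau]\mapsto\tau,
$$
is a universal $r$-straight invariant: the $r$-straight invariants are its compositions with homomorphisms. For $r=1$ we have $N_1=\Z\oplus\Pi^{\rm ab}$, and $h_1([a])$ amounts to the class of the composition $X\to Y\to|\W G^{\rm ab}|$. By the Dold--Thom theorem, this is the chain homotopy class of $a$. So the case $r=1$ is \cite[Theorem~1.1]{St} for connected $Y$.

\begin{claim}[1.2. Theorem.]
The rule $[\tau]\mapsto\tau$ defines an isomorphism
$$
Q_r(E)\cong H_0(\Gamma;N_r(E)).
$$
\end{claim}

\begin{claim}[1.3. Theorem.]
{\rm(a)} If $Y$ is homotopy equivalent to a compact CW-complex, then $Q_r(E)$ is finitely generated.

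{\rm(b)} If $E$ generates $Q_{r-1}(X,Y)$, then the homomorphism $Q_r(E)\to Q_r(X,Y)$ is injective.

{\rm(c)} There is an algorithm that, given $r$ and simplicial maps $a_1,\dots,a_k$ from a finite simplicial complex to a connected finite simplicial complex, finds generators of the group of relations among the $[a_i]$ in $Q_r(\{[a_1],\dots,[a_k]\})$.
\end{claim}

These two theorems are proved in \S~11. By \cite[Theorem~7.3]{Sim}, the equality $[a]=[b]$ in $Q_r(\{[a],[b]\})$ is Podkorytov's relation of $r$-similarity. Hence $r$-similarity is decidable, whatever the fundamental groups are. By (b) and (c), one can compute in $Q_r(X,Y)$ once one is given finitely many maps generating $Q_{r-1}(X,Y)$. For $r=1$ the constant map suffices. For larger $r$ some such information is indispensable.

\begin{claim}[1.4. Theorem.]
For each $r\ge2$, there is a simply connected finite simplicial complex $Y$ for which the following problem is algorithmically unsolvable. Given a simply connected finite simplicial complex $X$ and a simplicial map $b\colon X\to Y$, decide whether some invariant on $[X,Y]$ of order at most $r$ distinguishes $b$ from the constant map. The same holds for $r$-straight invariants and for invariants with values in $\Q$.
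\end{claim}

The proof occupies \S\S~12--14. Thus, for $r\ge2$, the universal invariant cannot be obtained by effective linear algebra from the chain complexes of $X^r$ and $Y^r$. In particular, it is not the homotopy class of the chain maps induced by $a,\dots,a^r$, taken compatibly with permutations and diagonals as in Arone's model of the Goodwillie tower \cite{Arone}.

\subhead{Earlier work and the method.}
Podkorytov described the invariants of order $r$ for $Y=S^1$ \cite{ToCircle}, for $X=S^1$ \cite{OfCircle}, and in the stable range \cite{Stable}. The last description uses the Curtis filtration, which comes from the lower central series of the loop group. He also showed that finite-degree invariants separate the homotopy classes of maps from a connected compact complex to a connected nilpotent one of finite type \cite{Deg}. We know of no earlier classification for general $X$ and $Y$ when $r\ge2$.

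The main step is necessity. We replace each $\tau$ by a formal combination of maps in the class $[\tau]$ whose joint values at any $r$ points depend polynomially on $\tau$ (\S~9).

From \cite{St} we borrow the use of N\"obeling--Bergman theory and the extension operators of Lemma~8.3. Lemma~8.2 of \cite{Deg} is the model for the simplicial sets $W_\omega$ of \S~4. Products of disjointly supported modifications are familiar from \cite{Gus,Sim}. Theorem~1.4 combines the example of \cite[\S\S~9--11]{Sim}, the encoding of Diophantine equations by Whitehead products from \cite{CKMVW}, and a rigid Sullivan algebra from \cite{AL}.

\head{\S~2. Notation}

\subhead{Sets and groups.}
The {\it mass\/} of an element of $\<S\>$ is the sum of its coefficients, and $\<S\>_0$ is the subgroup of elements of mass 0. The lower central series of a group is $\gamma_1\supseteq\gamma_2\supseteq\dotsb$. Basepoints and their degeneracies are denoted by $*$. A {\it complex\/} is a finite simplicial complex with totally ordered vertices, viewed as a simplicial set.

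\subhead{Twisting functions.}
We recall some facts from \cite[\S\S~17--21, 26, 27]{May}. Let $K$ be a simplicial set and $H$ be a simplicial group. A {\it twisting function\/} is a family of functions $\tau\colon K_n\to H_{n-1}$, $n\ge1$, such that
\begin{gather*}
\tau(d_0u)\,d_0\tau(u)=\tau(d_1u),\qquad d_i\tau(u)=\tau(d_{i+1}u)\quad(i>0),\\
\tau(s_0u)=1,\qquad s_i\tau(u)=\tau(s_{i+1}u).
\end{gather*}
Twisting functions correspond bijectively to simplicial maps $K\to\W H$. Each gives a principal right $H$-bundle $H\times_\tau K$. In it $d_0(h,u)=(\tau(u)d_0h,d_0u)$, and the other faces and the degeneracies act componentwise.

A {\it gauge transformation\/} is a family of functions $g\colon K_n\to H_n$, $g(*)=1$, commuting with all $s_i$ and with $d_i$ for $i>0$. Gauge transformations form a group, which acts by the rule
$$
(g\tau)(u)=g(d_0u)\,\tau(u)\,(d_0g(u))^{-1}.
$$
The orbits are the homotopy classes of maps $K\to\W H$. For $K=U$ and $H=G$, this group is $\Gamma$, and the same rule defines its action on $\Pi$.

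For a reduced simplicial set $W$, let $GW$ be the Kan loop group and $\theta$ be its twisting function. The group $(GW)_{n-1}$ is freely generated by the $\theta(w)$, $w\in W_n\setminus s_0W_{n-1}$, and $GW\times_\theta W$ is contractible.

In any simplicial group, a horn is filled by {\it Moore's formula}. This is a fixed product of images of the faces of the horn under simplicial operators, and of their inverses.

\subhead{The target.}
In \S\S~4--10 we put $V=\W G$ and $H=GV$. So $V$ is a reduced Kan complex and $Y=|V|$. The counit $\varepsilon\colon H\to G$ is a surjective weak equivalence. As $G$ is free, there is a simplicial homomorphism $\eta\colon G\to H$ with $\varepsilon\eta=\id$. A simplicial map $a\colon K\to V$ corresponds to the twisting function $\varepsilon\theta a$.

\head{\S~3. N\"obeling--Bergman theory}

Let $B(S)$ be the ring of bounded functions from a set $S$ to $\Z$. We need the following known result; see \cite{Hill} and \cite[Lemmas 5.1, 5.2]{St}.

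\begin{claim}[3.1. Lemma.]
The abelian group $B(S)$ is free. So is its quotient by any subring $B'$ (possibly without unit) generated by idempotents. In particular, every additive homomorphism defined on $B'$ extends to $B(S)$.\qed
\end{claim}

\head{\S~4. The simplicial sets $W_\omega$}

Let $O_n$ be the set of sequences $t=(t_0\le\dots\le t_n)$ in $[0,1)$. Represent a point $y\in|V|$ by a simplex $v\in V_m$ and barycentric coordinates $z_0,\dots,z_m$. Cut $[0,1)$ into consecutive half-open intervals of lengths $z_0,\dots,z_m$. The numbers of the intervals containing $t_0,\dots,t_n$ define a simplicial operator $V_m\to V_n$. Let $y[t]$ be its value at $v$. This simplex is independent of the representation of $y$ and is natural in $V$. The simplices $y[t]$ form the least simplicial subset whose realization contains $y$.

For a finite set $\omega$ of maps $X\to Y$, let $W_\omega\subseteq V^\omega$ consist of the simplices
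\begin{equation}\label{W}
(a(x)[t])_{a\in\omega},\qquad x\in X,\quad t\in O_n,\quad n\ge0.
\end{equation}
This is the least simplicial subset whose realization contains the image of the map $(a)_{a\in\omega}\colon X\to|V^\omega|$. It is reduced, and it is finite because $X$ is compact. With the projections, the $W_\omega$ form an inverse system over a directed set. The maps $X\to|W_\omega|$ are compatible with the projections.

\begin{claim}[4.1. Lemma.]
There is a compatible family of twisting functions $\lambda_\omega$ on $U$, with values in $GW_\omega/\gamma_{r+1}$, such that each $\lambda_\omega$ represents the homotopy class of the composition
$$
X\to|W_\omega|\to|\W(GW_\omega/\gamma_{r+1})|.
$$
\end{claim}

\begin{demo}
Put $\Psi^k_\omega=\W(GW_\omega/\gamma_k)$. We show by induction on $k$ that $\lim\Psi^k_\omega\to\holim\Psi^k_\omega$ is a weak equivalence (see \cite[Ch.~XI]{BK} for homotopy limits). The case $k=1$ is trivial.

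The map $\Psi^{k+1}_\omega\to\Psi^k_\omega$ is a principal fibration whose group is the simplicial abelian group $A_\omega=\W(\gamma_k/\gamma_{k+1})$. By the Magnus--Witt theorem \cite[Ch.~5]{MKS}, $A_{\omega,n}$ is free of finite rank. Iterated commutators of generators give a natural epimorphism
$$
\bigoplus_{m=1}^n\<(W_{\omega,m})^k\>\to A_{\omega,n}.
$$
By \eqref{W}, the duals $A^*_{\omega,n}=\Hom(A_{\omega,n},\Z)$ embed compatibly in $\bigoplus_{m=1}^nB((X\times O_m)^k)$. By Lemma~3.1, $\colim A^*_{\omega,n}$ is free.

Regard $A^*_\omega$ as a cochain complex. Since the indexing set is directed, the map from the homotopy colimit of these complexes to their colimit is a quasi-isomorphism. Both are complexes of free abelian groups, so the map is a chain homotopy equivalence. Apply $\Hom(-,\Z)$. The dual of the colimit is $\lim A_\omega$. The dual of the homotopy colimit is the product total complex that computes $\pi_*\holim A_\omega$. Thus $\lim A_\omega\to\holim A_\omega$ is a weak equivalence. The same argument in a single degree gives $\lim^1A_{\omega,n}=0$.

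Consequently $\lim\Psi^{k+1}_\omega\to\lim\Psi^k_\omega$ is surjective, and is a principal fibration with group $\lim A_\omega$. Its base is connected. Comparing it with the fibration of homotopy limits completes the induction.

It follows that $\lim\Psi^{r+1}_\omega\to\holim\Sing|\Psi^{r+1}_\omega|$ is a weak equivalence of Kan complexes. The compositions in the statement give a map from $U$ to its target. Lift this map up to homotopy and take the components of the lift.
\end{demo}

Given $n_1,\dots,n_r\ge0$, write $W'=W_{n_1}\times\dots\times W_{n_r}$ for any simplicial set $W$.

\begin{claim}[4.2. Lemma.]
Let $\mu_\omega\in\<W'_\omega\>$ be a compatible family. Then there is a homomorphism $L(X^r,Y^r)\to\<V'\>$ that sends $\<a^r\>$ to $\mu_{\{a\}}$ for every map $a\colon X\to Y$.
\end{claim}

\begin{demo}
Put $S=X^r\times O_{n_1}\times\dots\times O_{n_r}$. Formula \eqref{W} gives compatible surjections $p_\omega\colon S\to W'_\omega$. Let $B'\subseteq B(S\times V')$ consist of the functions $(z,v)\mapsto\phi(p_\omega(z),v)$, where $\omega$ is arbitrary and $\phi$ has finite support. It is a subring generated by idempotents. Send such a function to
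$$
\sum_{w,v}\mu_\omega(w)\,\phi(w,v)\,v\in\<V'\>,
$$
where $\mu_\omega(w)$ is the coefficient of $w$. By compatibility, this is a well-defined homomorphism. Extend it to $B(S\times V')$ by Lemma~3.1.

Now define a homomorphism $L(X^r,Y^r)\to B(S\times V')$. It sends $l$ to the function whose value at $(x,t,v)$ is the coefficient of $v$ in the image of $l(x)$ under $y\mapsto(y_1[t_1],\dots,y_r[t_r])$. The element $\<a^r\>$ goes to the indicator function of the graph of $p_{\{a\}}$. This function lies in $B'$ and is sent to $\mu_{\{a\}}$.
\end{demo}

\head{\S~5. Sufficiency in Theorem~1.1}

\begin{claim}[5.1. Proposition.]
There is a homomorphism $D\colon L(X^r,Y^r)\to N_r$ with the following property. For each map $a\colon X\to Y$, the element $D(\<a^r\>)$ is the image of some $\tau\in T$ with $[\tau]=[a]$.
\end{claim}

\begin{demo}
For a reduced simplicial set $W$, define $N(W)$ as $N_r$ was defined, with $GW$ in place of $G$. By the Magnus expansion, the group ring of $(GW)_{n-1}$ modulo the $(r+1)$th power of the augmentation ideal is
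$$
\bigoplus_{k=0}^r\big(\<W_n\>/\<s_0W_{n-1}\>\big)^{\otimes k}.
$$
Here $w_1\otimes\dots\otimes w_k$ corresponds to $(\theta(w_1)-1)\dotsm(\theta(w_k)-1)$, so the isomorphism is natural in $W$. The quotient $\<W_n\>/\<s_0W_{n-1}\>$ is split off from $\<W_n\>$ by $\id-s_0d_0$. Hence the functor $N$ is a retract of a finite sum of functors of the form $\<W'\>$. (Products with fewer than $r$ factors are padded with the point $W_0$.)

The image of a group element in $N(W)$ depends only on its coset modulo $\gamma_{r+1}$. So Lemma~4.1 gives a compatible family $\Lambda_\omega\in N(W_\omega)$. By Lemma~4.2, some homomorphism $L(X^r,Y^r)\to N(V)$ sends each $\<a^r\>$ to the image of $\Lambda_{\{a\}}$. Let $D$ be its composition with the homomorphism $N(V)\to N_r$ induced by $\varepsilon$.

Push $\lambda_{\{a\}}$ forward to $G/\gamma_{r+1}$. We get a twisting function that represents the composition of $a$ with the fibration $\W G\to\W(G/\gamma_{r+1})$. By covering homotopy, it is the reduction of some $\tau\in T$ with $[\tau]=[a]$. The image of $\tau$ in $N_r$ is $D(\<a^r\>)$.
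\end{demo}

If $P$ is as in Theorem~1.1, regard it as a homomorphism $N_r\to M$. Then $F=P\circ D$ shows that $f$ is $r$-straight.

\head{\S~6. Tame functions}

A filtration of an abelian group $C$ is a chain of subgroups $C=C^0\supseteq C^1\supseteq\dotsb$. A homomorphism is {\it filtered\/} if it maps each term into the term with the same number. A tensor product gets the product filtration. A group ring is filtered by the powers of its augmentation ideal.

Let $T$ be a subset of a group $\Pi$. We call a function $T\to C$ {\it tame\/} if it is the restriction of a filtered homomorphism $\<\Pi\>\to C$. A function with values in a (multiplicative) group is tame if it is tame as a function to the group ring.

\begin{claim}[6.1. Lemma.]
Constant functions and restrictions of group homomorphisms are tame. Tameness is preserved by sums, by pointwise tensor products, and by composition with filtered homomorphisms. For group-valued functions, it is preserved by pointwise products and inverses.
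\end{claim}

\begin{demo}
The augmentation, diagonal, multiplication and inversion of a group ring are filtered. So is the ring homomorphism induced by a group homomorphism.
\end{demo}

We use this lemma below without reference.

\head{\S~7. The bundle $\Phi$}

Put $\Phi=H\times_\theta V$, with basepoint $(1,*)$. It is a contractible Kan complex. Consider the simplicial right $\<H\>$-module $Z=\<\Phi\>$. Filter $\<V_n\>$ by $\<V_n\>\supseteq\<V_n\>_0\supseteq0$, and give $Z_n=\<H_n\>\otimes\<V_n\>$ the product filtration. Then
\begin{equation}\label{filt}
Z^1_n=\<\Phi_n\>_0,\qquad Z^k_n=Z^1_n\,\<H_n\>_0^{k-1}\quad(k\ge1).
\end{equation}
By \eqref{filt}, the simplicial operators of $Z$ are filtered. So are the action $Z_n\otimes\<H_n\>\to Z_n$, the diagonal $Z_n\to Z_n\otimes Z_n$, the projection $Z_n\to\<V_n\>$, and the mass $Z_n\to\Z$.

The next lemma will supply partitions of unity.

\begin{claim}[7.1. Lemma.]
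There are $\<H_n\>$-linear endomorphisms $\rho_0,\dots,\rho_n$ of $Z^1_n$, $n\ge0$, such that $\sum_i\rho_i=\id$ and
$$
d_j\rho_i=\begin{cases}\rho_id_j&\text{if $i<j$,}\\0&\text{if $i=j$,}\\\rho_{i-1}d_j&\text{if $i>j$.}\end{cases}
$$
\end{claim}

\begin{demo}
For $v\in V_{n+1}$, put
$$
b(v)=d_0(1,v)-*=(\theta(v),d_0v)-(1,*)\in Z^1_n.
$$
Then $b(*)=0$ and $d_jb(v)=b(d_{j+1}v)$.

We claim that the $b(v)$, $v\ne*$, form a basis of $Z^1_n$ over $\<H_n\>$. This module is the direct sum of $*\cdot\<H_n\>_0$ and the free module on the elements $b(s_0x)=(1,x)-*$, $x\in V_n\setminus\{*\}$. As $H_n$ is a free group, the first summand is free on the elements $*\cdot(\theta(v)-1)$, $v\notin s_0V_n$. The claim now follows from the identity
$$
b(v)=b(s_0d_0v)\,\theta(v)+*\cdot(\theta(v)-1).
$$

For $0\le i\le n+1$, let $c_i$ be the operator on $V_{n+1}$ induced by the monotone map that sends $0,\dots,i$ to $0$ and fixes $i+1,\dots,n+1$. Then $c_0=\id$, and $c_{n+1}v=*$ because $V$ is reduced. Also, $d_{j+1}c_i$ equals $c_id_{j+1}$ for $i\le j$ and $c_{i-1}d_{j+1}$ for $i>j$. So the operators defined by $\rho_ib(v)=b(c_iv)-b(c_{i+1}v)$ have the required properties.
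\end{demo}

Extend $\rho_i$ additively to $Z_n$ by $\rho_i(*)=0$. By \eqref{filt}, it is filtered.

\head{\S~8. Sections}

By a {\it model\/} we mean a complex $K$ with a weak equivalence $\pi\colon K\to U$. Models exist by simplicial approximation. A simplex of $K$ is non-degenerate unless it is written as the image of another simplex.

For $\tau\in T$, put $\sigma=\eta\tau\pi$. This is a twisting function on $K$ with values in $H$. A {\it section\/} (for $\tau$) is an $H$-equivariant simplicial map $s\colon H\times_\sigma K\to\Phi$, not required to be based. A {\it linear section\/} is such a map to $Z$. We write $s(u)$ for $s(1,u)$. A section, or a linear section, is the same as a family of values on the simplices of $K$ with
$$
d_0s(u)=s(d_0u)\,\sigma(u),\qquad d_is(u)=s(d_iu)\quad(i>0).
$$
More generally, for any simplicial operator $\lambda$,
\begin{equation}\label{op}
s(\lambda u)=\lambda s(u)\cdot w_{\lambda,u}(\tau).
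\end{equation}
Here $w_{\lambda,u}$ is independent of $s$. It is a tame function of $\tau$, being a word in images of the values of $\sigma$ under simplicial operators.

A section over a single $n$-simplex is just an element of $\Phi_n$, and a section over its boundary is a map $\partial\Delta^n\to\Phi$. Since $\Phi$ is a contractible Kan complex, every section over the boundary extends over the simplex.

\begin{claim}[8.1. Lemma.]
A based section $s$ for $\tau$ covers a simplicial map $\bar s\colon K\to V$ of class $[\tau]\circ[\pi]$.
\end{claim}

\begin{demo}
Write $s(u)=(g(u),\bar s(u))$. Then $g$ is a gauge transformation and $\theta\bar s=g\sigma$. Applying $\varepsilon$, we see that $\varepsilon\theta\bar s$ is gauge equivalent to $\tau\pi$.
\end{demo}

\begin{claim}[8.2. Lemma.]
There are linear sections $\alpha_\tau$, $\tau\in T$, such that $\alpha_\tau(*)=*$ and each value $\alpha_\tau(u)$ has mass $1$ and is a tame function of $\tau$.
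\end{claim}

\begin{demo}
Put $\alpha=*$ at all vertices. Suppose $\alpha$ is defined on the boundary of an $n$-simplex $u$. The elements
$$
z_0=\alpha(d_0u)\sigma(u)-*,\qquad z_j=\alpha(d_ju)-*\quad(j>0)
$$
form a map $\partial\Delta^n\to Z^1$. Moore's formula gives $y_i\in Z^1_n$ with $d_jy_i=z_j$ for $j\ne i$. By Lemma~7.1, $d_j\sum_i\rho_iy_i=z_j$ for all $j$. Put $\alpha(u)=*+\sum_i\rho_iy_i$. Each of these steps preserves tameness.
\end{demo}

An {\it ensemble\/} (for $\tau$) is a finite formal sum $A=\sum k_s\,s$ of based sections, $k_s\in\Z$. Its {\it $j$-marginals\/} are the elements
$$
A(u_1,\dots,u_j)=\sum_sk_s\,s(u_1)\otimes\dots\otimes s(u_j)\in Z_{\dim u_1}\otimes\dots\otimes Z_{\dim u_j}.
$$

\begin{claim}[8.3. Lemma \rm(cf.\ {\cite[Lemma~9.1]{St}}).]
Fix $K$ and $\tau$. There is a based section $s^0$ with the following property. Let $\beta$ be a linear section with values in $Z^1$ that vanishes on the simplices containing $*$. Then there is an ensemble $\hat\beta$ of mass $0$ with $\hat\beta(v)=\beta(v)$ for all $v$. Its members agree with $s^0$ on every simplex that meets no $u$ with $\beta(u)\ne0$.
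\end{claim}

\begin{demo}
For each simplex and each section over its boundary, choose an extension over the simplex; at vertices choose $*$. Using these choices in order of increasing dimension, extend any section $\phi$ over a simplex $u$ to a section $e_u(\phi)$ over $K$. We allow $u=\varnothing$, and this defines $s^0$. By induction on faces, $e_u(\phi)$ and $e_{u\cap v}(\phi|_{u\cap v})$ agree over any simplex $v$.

Define integers $c_u$ by requiring $\sum_{u\supseteq t}c_u=1$ for every non-empty simplex $t$. Put
$$
\hat\beta=\sum_{u\ne\varnothing}c_u\<e_u\>(\beta(u)).
$$
This sum has mass 0. Its members agree with $s^0$ where required; in particular, they are based.

Evaluate it at $v$. The terms with $u\cap v=\varnothing$ give 0, since $\beta(u)$ has mass 0. The terms with $u\cap v=t\ne\varnothing$ give the value at $v$ of $m_t\<e_t\>(\beta(t))$, where $m_t=\sum_{u\cap v=t}c_u$. For every non-empty $t\subseteq v$ we have $\sum_{t\subseteq t'\subseteq v}m_{t'}=1$. Hence $m_v=1$ and the other $m_t$ vanish. Thus $\hat\beta(v)=\beta(v)$.
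\end{demo}

\head{\S~9. Ensembles with tame marginals}

The distance between two vertices of a complex is the least number of edges in a path joining them (infinite if there is no path).

\begin{claim}[9.1. Lemma.]
For any complex $K$, there are a complex $K'$ and a weak equivalence $\pi'\colon K'\to K$ with the following property. For each vertex $x$ of $K'$, the vertices at distance at most $4$ from $x$ are mapped into one simplex of $K$. For $x=*$, they are mapped to $*$.
\end{claim}

\begin{demo}
Let $K$ have $m$ vertices. Take a subdivision $K'$ such that each barycentric coordinate of $K$ changes by less than $1/(4m)$ along each edge of $K'$. Send a vertex $y$ of $K'$ to a vertex of $K$ whose coordinate at $y$ is at least $1/m$. This coordinate is positive at any $x$ within distance 4 of $y$. So $\pi'(y)$ is a vertex of the least simplex of $K$ containing $x$. In particular, $\pi'$ is a simplicial approximation of the identity. Order the vertices of $K'$ so that $\pi'$ is monotone.
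\end{demo}

By {\it refining\/} we mean replacing a model $K$ by $K'$ and pulling back all sections. After refining, every based section so obtained equals $*$ on the simplices containing $*$. By \eqref{op}, if all $j$-marginals of a family of ensembles are tame in $\tau$, they remain so.

\begin{claim}[9.2. Proposition.]
For each $j\ge1$, there are a model $K$ and ensembles $A_\tau$, $\tau\in T$, of mass $1$, all of whose $j$-marginals are tame functions of $\tau$.
\end{claim}

The lower marginals are then tame too, as we see by taking masses in some factors.

\begin{demo}
{\it The case $j=1$.\/} Take any model, any based sections $s_\tau$, and the linear sections $\alpha_\tau$ of Lemma~8.2, and refine. Lemma~8.3 applies to $\beta_\tau=\alpha_\tau-s_\tau$. The ensemble $A_\tau=s_\tau+\hat\beta_\tau$ has the 1-marginals $\alpha_\tau(u)$.

{\it The step from $j-1$ to $j$.\/} Take ensembles with tame $(j-1)$-marginals and refine. Denote the result by $A=\sum k_s\,s$, omitting $\tau$ from the notation. We first note the following.
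\begin{itemize}
\item[$(*)$] If the vertices of two of the simplices $u_1,\dots,u_j$ all lie within distance 4 of one vertex, then $A(u_1,\dots,u_j)$ is tame.
\end{itemize}
Indeed, the images of these two simplices in the old model are $\lambda_1u$ and $\lambda_2u$ for one simplex $u$. By \eqref{op}, the marginal is obtained from an old $(j-1)$-marginal by the diagonal, simplicial operators, and multiplication by tame elements of $H$.

Let $\alpha$ be the linear section $u\mapsto A(u)$. For each member $s$ of $A$, consider the linear section $\beta_s=s-\alpha$. For $\mathbf u=(u_1,\dots,u_j)$, put
$$
C(\mathbf u)=\sum_sk_s\,\beta_s(u_1)\otimes\dots\otimes\beta_s(u_j).
$$
Expanding, we write $A(\mathbf u)-C(\mathbf u)$ as a signed sum of tensor products of lower marginals. So this difference is tame.

For a vertex $x$, put $\beta_{s,x}(u)=\rho_i\beta_s(u)$ if $x$ is the $i$th vertex of $u$, and $\beta_{s,x}(u)=0$ if $x\notin u$. By Lemma~7.1, $\beta_{s,x}$ is a linear section and $\sum_x\beta_{s,x}=\beta_s$. Thus $C=\sum_{\mathbf x}C_{\mathbf x}$, where $\mathbf x=(x_1,\dots,x_j)$ runs over the sequences of vertices and
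$$
C_{\mathbf x}(\mathbf u)=\sum_sk_s\,\beta_{s,x_1}(u_1)\otimes\dots\otimes\beta_{s,x_j}(u_j).
$$
Call $\mathbf x$ {\it sparse\/} if the distances between its terms all exceed 3.

If $\mathbf x$ is not sparse, then $C_{\mathbf x}(\mathbf u)$ is tame. Indeed, it is zero unless $x_i\in u_i$ for all $i$. In the latter case $(*)$ applies, so $A(\mathbf u)$ and $C(\mathbf u)$ are tame. And $C_{\mathbf x}(\mathbf u)$ is the image of $C(\mathbf u)$ under a tensor product of the filtered operators $\rho_i$.

We now remove the sparse terms. Let $\mathbf x$ be sparse. Let $D_i$ be the set of simplices having a vertex within distance 1 of $x_i$. These sets are disjoint, and each is closed under passing to larger simplices. Let $s^1,\dots,s^j$ be based sections, $s^i$ agreeing with $s^0$ outside $D_i$. Their {\it splice\/} equals $s^i$ on $D_i$ and $s^0$ elsewhere. It is a based section, because on any one simplex together with its faces it coincides with one of $s^0,\dots,s^j$.

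Lemma~8.3 applies to $\beta_{s,x_i}$, and the members of $\hat\beta_{s,x_i}$ agree with $s^0$ outside $D_i$. Extend splicing multilinearly, and let $B_{s,\mathbf x}$ be the splice of $\hat\beta_{s,x_1},\dots,\hat\beta_{s,x_j}$. It has mass 0, and
$$
B_{s,\mathbf x}(\mathbf u)=\sum_{p}\beta_{s,x_{p(1)}}(u_1)\otimes\dots\otimes\beta_{s,x_{p(j)}}(u_j),
$$
where $p$ runs over the permutations of $\{1,\dots,j\}$. To see this, suppose first that some $D_i$ contains none of the $u_l$. Then the left side vanishes because $\hat\beta_{s,x_i}$ has mass 0, and every term on the right vanishes. Otherwise $u_l\in D_{p(l)}$ for a unique $p$, and both sides equal the corresponding term.

Put
$$
A'=A-\sum_{\mathbf x}\sum_sk_s\,B_{s,\mathbf x},
$$
where $\mathbf x$ runs over the increasing sparse sequences. This ensemble has mass 1, and
$$
A'(\mathbf u)=\big(A(\mathbf u)-C(\mathbf u)\big)+\sum_{\mathbf x\text{ not sparse}}C_{\mathbf x}(\mathbf u)
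$$
is tame. The choices in Lemma~8.3 may depend on $\tau$ arbitrarily, since they do not enter this formula.
\end{demo}

\head{\S~10. Necessity in Theorem~1.1}

\begin{claim}[10.1. Proposition.]
There is a homomorphism $R\colon N_r\to L(X^r,Y^r)$ with the following property. For each $\tau\in T$, there are maps $a_i\colon X\to Y$ and integers $k_i$ such that
$$
R(\tau)=\sum_ik_i\<a_i^r\>,\qquad\sum_ik_i=1,\qquad[a_i]=[\tau].
$$
\end{claim}

\begin{demo}
Take $K$ and $A_\tau=\sum k_s\,s$ from Proposition~9.2 with $j=r$. For $\mathbf u=(u_1,\dots,u_r)$, project $A_\tau(\mathbf u)$ to the group
$$
M_{\mathbf u}=\<V_{\dim u_1}\>\otimes\dots\otimes\<V_{\dim u_r}\>.
$$
We get a tame function of $\tau$. The $(r+1)$th term of the filtration of $M_{\mathbf u}$ is zero. So this function comes from a homomorphism $R_{\mathbf u}\colon N_r\to M_{\mathbf u}$.

A basis element $v_1\otimes\dots\otimes v_r$ of $M_{\mathbf u}$ gives, through the characteristic maps of the $v_i$, a map from the product of the open simplices $u_i$ to $Y^r$. Extending by zero, we get a homomorphism $i_{\mathbf u}\colon M_{\mathbf u}\to L(|K|^r,Y^r)$. These products of open simplices partition $|K|^r$. Hence
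$$
\sum_{\mathbf u}i_{\mathbf u}R_{\mathbf u}(\tau)=\sum_sk_s\<|\bar s|^r\>.
$$
Compose with the $r$th power of a homotopy inverse $X\to|K|$ of $|\pi|$, and use Lemma~8.1.
\end{demo}

Let $f\colon E\to M$ be $r$-straight, with a homomorphism $F$. Then $P=F\circ R$ defines a polynomial of degree at most $r$. For $\tau\in T_E$, we get $P(\tau)=\sum k_if([a_i])=f([\tau])$. Theorem~1.1 is proved.\qed

\head{\S~11. The groups $Q_r(E)$}

\begin{demo}[Proof of Theorem~1.2.]
We have $H_0(\Gamma;\<T_E\>)=\<E\>$. So $H_0(\Gamma;N_r(E))$ is the quotient of $\<E\>$ by the sums $\sum k_i[\tau_i]$ with $\tau_i\in T_E$ and $\sum k_i\tau_i=0$ in $N_r$. Applying $R$, we see that these sums vanish in $Q_r(E)$. Applying $D$, we see that every defining relation of $Q_r(E)$ is such a sum.
\end{demo}

\begin{demo}[Proof of Theorem~1.3.]
(a) Take for $G$ the loop group of a finite reduced simplicial set. Then $\Pi$ is finitely generated. So is the abelian group $N_r$, and so is its subquotient $Q_r(E)$.

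(b) Since $\Gamma$ acts by two-sided translations, $JI^k\subseteq I^{k+1}$ for all $k$. Put $N=N_r([X,Y])$ and $N'=N_r(E)$. By the hypothesis and Theorem~1.2 for $r-1$ (which is obvious if $r=1$),
$$
N\subseteq N'+JN+I^r/I^{r+1}.
$$
Hence $JN\subseteq JN'+J^2N$. Iterating and using $J^{r+1}N=0$, we get $JN=JN'$. So $N'/JN'\to N/JN$ is injective.

(c) Collapse a maximal tree of the target, and let $G$ be the loop group of the quotient. The maps $a_i$ give explicit elements $\tau_i\in T$. The Magnus expansion identifies $N_r$ effectively with a free abelian group of finite rank. By Theorem~1.2, it suffices to find generators of the subgroup $JN_r(E)$, where $E=\{[a_1],\dots,[a_k]\}$. This subgroup is spanned by the elements $g\tau_i-\tau_i$, $g\in\Gamma$.

Put $\Pi'=\prod G_{\dim u}$, the product over the non-degenerate simplices $u\ne*$ of $U$. Thus $\Gamma\subseteq\Pi'$. For $x\in\Pi'$, define $g_x\in\Gamma$ by induction on dimension. At vertices, put $g_x(u)=x(u)$. For $\dim u=n>0$, put
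$$
g_x(u)=m\big(g_x(d_1u),\dots,g_x(d_nu)\big)\;m\big(d_1x(u),\dots,d_nx(u)\big)^{-1}\,x(u),
$$
where $m$ is Moore's formula for the 0th horn. We have $g_x=x$ for $x\in\Gamma$, so every element of $\Gamma$ arises in this way. The function $\Pi'\to N_r$, $x\mapsto g_x\tau_i-\tau_i$, is tame. So it factors linearly through $\<\Pi'\>/\<\Pi'\>_0^{r+1}$. The latter group is spanned by the products of at most $r$ generators of $\Pi'$. The values at these finitely many products are the required generators.
\end{demo}

\head{\S~12. A rigid complex}

Brackets with two arguments from homotopy groups denote Whitehead products.

\begin{claim}[12.1. Lemma.]
There are a simply connected complex $Y_0$ and elements $\iota\in\pi_{10}Y_0$ and $\zeta\in\pi_{127}Y_0$, generating these groups modulo torsion, with the following properties. The product $[\iota,\zeta]$ and the Hurewicz image of $\iota$ have infinite order. Modulo torsion, each self-map of $Y_0$ either kills $\iota$ or fixes both $\iota$ and $\zeta$.
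\end{claim}

\begin{demo}
Consider the minimal Sullivan algebra $\mathcal M$ over $\Q$ with generators $x_1$, $x_2$, $y_1$, $y_2$, $y_3$, $z$, $y_4$, $w$ of degrees $8$, $10$, $33$, $35$, $37$, $119$, $127$, $136$, and with
\begin{gather*}
dx_1=dx_2=0,\qquad dy_1=x_1^3x_2,\qquad dy_2=x_1^2x_2^2,\qquad dy_3=x_1x_2^3,\\
dz=x_1^4(x_2y_1-x_1y_2)(x_2y_2-x_1y_3)+x_1^{15}+x_2^{12},\\
dy_4=x_1^{16},\qquad dw=x_2y_4-x_1^{13}y_1.
\end{gather*}
The first six generators span an algebra of Arkowitz and Lupton \cite[\S~5]{AL}. Let $Y_0$ be a triangulated model of the 138-skeleton of a simply connected CW-complex of finite type with minimal model $\mathcal M$. We use the following standard facts \cite[\S\S~13, 15]{FHT}. Generators are dual to rational homotopy classes, and the quadratic part of $d$ is dual to the Whitehead product. A self-map of $Y_0$ induces an endomorphism $\phi$ of $\mathcal M$, whose linear part is dual to the action on homotopy.

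Take $\iota$ and $\zeta$ to be generators modulo torsion. They pair non-trivially with $x_2$ and $y_4$. The assertions on infinite order hold because $dw$ contains $x_2y_4$ and $x_2$ is a cocycle.

For reasons of degree, $\phi x_1=ax_1$ and $\phi x_2=bx_2$, and then $\phi y_i=a^{4-i}b^iy_i$ for $i\le3$. There are no monomials of degree 14 or 22 in $x_1,x_2$. Hence
$$
\phi z=cz+\xi,\qquad\phi y_4=c'y_4+c''x_1z+\xi',
$$
where $\xi$ and $\xi'$ are linear in $y_1,y_2,y_3$ over $\Q[x_1,x_2]$. Thus $d\xi$ and $d\xi'$ lie in $x_1x_2\Q[x_1,x_2]$. The equation $d\phi z=\phi dz$ gives $c=a^9b^5=a^{15}=b^{12}$. So $a=b=0$ or $a=b=1$. In the second case, $d\phi y_4=x_1^{16}$ gives $c''=0$ and $c'=1$.
\end{demo}

\head{\S~13. An iterated Hopf invariant}

Fix $r\ge2$ and put $p=11(r-1)$. From now on, $Y$ is a complex that is the wedge of $r-1$ spheres $S^{12}$ and $Y_0$, in this order. Let $\kappa_1,\dots,\kappa_{r-1}\in\pi_{12}Y$ be the classes of the spheres, and put $\kappa_r=\iota$. Define $w_1=\kappa_1$ and $w_j=[w_{j-1},\kappa_j]$. Then $w_{r-1}\in\pi_{p+1}Y$ and $w_r\in\pi_{p+10}Y$.

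We use normalized simplicial cochains with rational coefficients. Choose cocycles $e_1,\dots,e_r$ on $Y$ such that $e_j$ is supported in the $j$th summand and pairs non-trivially with $\kappa_j$. Then $e_ie_j=0$ for $i\ne j$.

Put $X_1=S^p\times S^{10}$. Let $b_1\colon X_1\to Y$ be the collapse onto $S^{p+10}$ followed by $w_r$.

\begin{claim}[13.1. Lemma \rm(cf.\ {\cite[\S~9]{Sim}} for $r=2$).]
Let $E\subseteq[X_1,Y]$ consist of the classes $[a]$ with $a^*[e_r]=0$. There is an invariant $q\colon E\to\Q$ of order at most $r$ such that $q([*])=0$ and $q([b_1])\ne0$.
\end{claim}

\begin{demo}
{\it Definition.\/} Represent a class in $E$ by a simplicial map $a\colon K\to Y$, where $|K|\simeq X_1$. Put $c_0=1$ and choose successively cochains $c_i$ of degree $11i$ on $K$ with
$$
\delta c_i=c_{i-1}\,a^*e_i,\qquad1\le i\le r-1.
$$
This is possible because the right side is a cocycle and $H^{11i+1}X_1=0$. Let $q$ be the value of the cocycle $c_{r-1}\,a^*e_r$ on the fundamental class.

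Let $c'_i$ be another choice. Since $H^{11i}X_1=0$ for $1\le i\le r-2$, induction gives
$$
c'_i-c_i=t_{i-1}\,a^*e_i+z_i,
$$
where $t_0=0$, each $z_i$ is a cocycle, and $z_i=\delta t_i$ for $i\le r-2$. The final cocycle changes by $z_{r-1}\,a^*e_r$, which is exact because $a^*e_r$ is. So $q$ is independent of the choices. Taking for $K$ a triangulated cylinder, we see that it is a homotopy invariant. Clearly $q([*])=0$.

{\it The value at $b_1$.\/} The same procedure with $e_1,\dots,e_j$, carried out on a sphere, assigns a number $q_j$ to $w_j$. We have $q_1\ne0$ and $q([b_1])=\pm q_r$. Suppose $q_{j-1}\ne0$. Factor $w_j$ as
$$
S^{m+n-1}\xrightarrow{\ \psi\ }S^m\vee S^n\xrightarrow{(w_{j-1},\kappa_j)}Y,
$$
where $\psi$ is the Whitehead map. Choose $c_1,\dots,c_{j-2}$ on the wedge, supported in $S^m$. The cocycles $c_{j-2}e_{j-1}$ and $e_j$ on the wedge are supported in $S^m$ and $S^n$ respectively, and represent non-zero classes. The number $q_j$ is their functional cup product along $\psi$ \cite{Steenrod}. Up to sign, it is their product in the mapping cone $S^m\times S^n$. So $q_j\ne0$.

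{\it The order.\/} Suppose $\sum k_i\<a_i^r\>=0$, where $[a_i]\in E$. Form $W_\omega$ as in \eqref{W} for the set $\omega$ of the maps $a_i$, with $X_1$ and the complex $Y$ in place of $X$ and $V$. Approximate $X_1\to|W_\omega|$ by a simplicial map from a triangulation $K$ of $X_1$. Its components $a'_i\colon K\to Y$ are homotopic to the $a_i$. For each simplex $u$ of $K$, there are $x$ and $t$ with $a'_i(u)=a_i(x)[t]$ for all $i$. Therefore, for any simplices $u_1,\dots,u_r$ of the appropriate dimensions,
\begin{equation}\label{zero}
\sum_ik_i\,e_1(a'_i(u_1))\dotsm e_r(a'_i(u_r))=0.
\end{equation}
Choose a linear operator on the cochains of $K$ that assigns a primitive to each coboundary, and use it to define all the cochains $c_1,\dots,c_{r-1}$. Then $q([a'_i])$ is a multilinear form in $a_i'^*e_1,\dots,a_i'^*e_r$, the same form for all $i$. By \eqref{zero}, $\sum k_iq([a_i])=0$.
\end{demo}

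\head{\S~14. Proof of Theorem~1.4}

Consider a system of equations with integer coefficients
\begin{equation}\label{sys}
\sum_{i,j=0}^kn^l_{ij}z_iz_j=0\quad(l=1,\dots,m),\qquad z_0=1.
\end{equation}
Any Diophantine equation reduces to such a system by introducing new unknowns. By Matiyasevich's theorem \cite{Mat}, no algorithm decides whether \eqref{sys} has an integer solution.

\subhead{The complex $X$ and the map $b$.}
Take the wedge of $Y_0$ with $k$ copies of $S^{10}\vee S^{127}$. Let $\iota_i$ and $\zeta_i$, $1\le i\le k$, be the classes of the spheres, and put $\iota_0=\iota$ and $\zeta_0=\zeta$. Attach cells along the elements
$$
[\iota_i,\zeta_0]-[\iota_0,\zeta_i]\quad(1\le i\le k),\qquad\sum_{i,j}n^l_{ij}[\iota_i,\zeta_j]\quad(1\le l\le m).
$$
Call the result $X_0$. Form $X$ by attaching $X_1$ to $X_0$ along the map $\iota$ defined on $*\times S^{10}$. Let $b\colon X\to Y$ be constant on $X_0$ and equal to $b_1$ on $X_1$. The space $X$ is simply connected.

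The space $Y$ and the restriction of $b$ to $Y_0\cup X_1$ depend only on $r$. The remaining attaching maps are integer combinations of copies of finitely many fixed maps. So, up to homotopy equivalence, $X$ and $b$ can be triangulated effectively, as in \cite{CKMVW}. It remains to prove the following two lemmas.

\begin{claim}[14.1. Lemma.]
If \eqref{sys} has no integer solution, then some $r$-straight invariant $[X,Y]\to\Q$ distinguishes $b$ from the constant map.
\end{claim}

\begin{demo}
Suppose a map $X_0\to Y_0$ sends $\iota$ to an element of infinite order. Modulo torsion, it sends $\iota_i$ to $z_i\iota$ and $\zeta_i$ to $z'_i\zeta$ for some integers $z_i$ and $z'_i$. By Lemma~12.1, $z_0=z'_0=1$. Since $[\iota,\zeta]$ has infinite order, the cells of the first kind give $z_i=z'_i$. The cells of the second kind then give a solution of \eqref{sys}, a contradiction.

Since $Y$ retracts onto $Y_0$, it follows that the restriction to $X_1$ of every map $X\to Y$ lies in the set $E$ of Lemma~13.1. The invariant $[a]\mapsto q([a|_{X_1}])$ has order at most $r$ and distinguishes $b$ from the constant map. It is $r$-straight because $\Q$ is divisible.
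\end{demo}

\begin{claim}[14.2. Lemma.]
If \eqref{sys} has an integer solution, then $[b]=[*]$ in $Q_r(X,Y)$.
\end{claim}

\begin{demo}
A solution gives a retraction $X_0\to Y_0$ with $\iota_i\mapsto z_i\iota$ and $\zeta_i\mapsto z_i\zeta$. Together with the projection $X_1\to S^{10}$, it defines a map $a\colon X\to Y$. Pinching off a sphere from the top cell of $X_1$ gives a map $X\to X\vee S^{p+10}$. For $c\colon X\to Y$, let $c+w_r$ be its composition with $(c,w_r)$. Then $*+w_r$ is homotopic to $b$.

We claim that $a+w_r$ is homotopic to $a$. Let $\mathcal L$ be the space of free maps $S^{10}\to Y$. Extensions of $\iota$ over $X_1$, up to homotopy relative to $*\times S^{10}$, form the group $\pi_p(\mathcal L,\iota)$. The map $a|_{X_1}$ is its zero. The map $(a+w_r)|_{X_1}$ is the image of $\pm w_r$ from $\pi_{p+10}Y$, which is the $p$th homotopy group of the fibre of the evaluation $\mathcal L\to Y$. By G.~W.~Whitehead's theorem (\cite{Wh}; see \cite[Theorem~10.1]{Sim}), the connecting homomorphism $\pi_{p+1}Y\to\pi_{p+10}Y$ of this fibration is $\pm[-,\iota]$. Since $w_r=[w_{r-1},\iota]$, the claim follows.

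The map $a+w_r$ factors as
$$
X\to X\vee S^{p+10}\to X\vee S^{12}\vee\dots\vee S^{12}\vee S^{10}\xrightarrow{(a,\kappa_1,\dots,\kappa_r)}Y,
$$
where the middle arrow is given by the iterated Whitehead product. The last wedge has $r+1$ summands. For a set $S$ of summands, let $a_S$ be the map obtained by making the last arrow constant on them. Any $r$ points of the wedge miss one of the summands, apart from its basepoint. Hence $\sum_S(-1)^{|S|}\<a_S^r\>=0$.

If $S$ contains one of the spheres, the Whitehead product dies. Then $a_S$ is homotopic to $*$ or to $a$, according as $S$ contains the summand $X$ or not. So our relation reads
$$
[a+w_r]-[a]-[b]+[*]=0
$$
in $Q_r(X,Y)$. By the claim, $[b]=[*]$ in this group.
\end{demo}

\begin{thebibliography}{99}

\bibitem{AL} M.~Arkowitz, G.~Lupton, Rational obstruction theory and rational homotopy sets, Math. Z. {\bf 235} (2000), 525--539.

\bibitem{Arone} G.~Arone, A generalization of Snaith-type filtration, Trans. Amer. Math. Soc. {\bf 351} (1999), 1123--1150.

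\bibitem{BK} A.~K.~Bousfield, D.~M.~Kan, Homotopy limits, completions and localizations, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CKMVW} M.~\v Cadek, M.~Kr\v c\'al, J.~Matou\v sek, L.~Vok\v r\'\i nek, U.~Wagner, Extendability of continuous maps is undecidable, Discrete Comput. Geom. {\bf 51} (2014), 24--66.

\bibitem{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, Rational homotopy theory, Springer, 2001.

\bibitem{Gus} M.~N.~Gusarov, Variations of knotted graphs. Geometric techniques of $n$-equivalence, St.~Petersburg Math. J. {\bf 12} (2001), 569--604.

\bibitem{Hill} P.~Hill, The additive group of commutative rings generated by idempotents, Proc. Amer. Math. Soc. {\bf 38} (1973), 499--502.

\bibitem{MKS} W.~Magnus, A.~Karrass, D.~Solitar, Combinatorial group theory, Interscience, 1966.

\bibitem{Mat} Yu.~V.~Matiyasevich, Hilbert's tenth problem, MIT Press, 1993.

\bibitem{May} J.~P.~May, Simplicial objects in algebraic topology, Van Nostrand, 1967.

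\bibitem{Passi} I.~B.~S.~Passi, Group rings and their augmentation ideals, Lecture Notes in Math. 715, Springer, 1979.

\bibitem{ToCircle} S.~S.~Podkorytov, On homotopy invariants of maps to the circle, J. Math. Sci. (N.~Y.) {\bf 175} (2011), 609--619.

\bibitem{Stable} S.~S.~Podkorytov, The order of a homotopy invariant in the stable case, Sb. Math. {\bf 202} (2011), 1183--1206.

\bibitem{Deg} S.~S.~Podkorytov, On homotopy invariants of finite degree, J. Math. Sci. (N.~Y.) {\bf 212} (2016), 587--604; arXiv:1209.1952.

\bibitem{St} S.~S.~Podkorytov, Straight homotopy invariants, arXiv:1405.0396 (2014).

\bibitem{Sim} S.~S.~Podkorytov, Homotopy similarity of maps, arXiv:2308.00859 (2023).

\bibitem{OfCircle} S.~S.~Podkorytov, Homotopy similarity of maps. Maps of the circle, arXiv:2406.02526 (2024).

\bibitem{Steenrod} N.~E.~Steenrod, Cohomology invariants of mappings, Ann. of Math. (2) {\bf 50} (1949), 954--988.

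\bibitem{Wh} G.~W.~Whitehead, On products in homotopy groups, Ann. of Math. (2) {\bf 47} (1946), 460--475.

\end{thebibliography}

\end{document}
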